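\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bX}{\mathbf X}
\newcommand{\var}{\mathrm{var}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal deviation inequalities for U-processes\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a U-process of order $m$, based on $N$ observations and indexed by a bounded Euclidean class with exponent $V$, stays uniformly within $C(V+t)m/N$ of its H\'ajek projection with probability at least $1-e^{-t}$. The bound holds for all $m\le N$ and $t>0$, it is optimal up to the constant, and it has a variance-sensitive version for unbounded kernels. It yields a Bousquet-type inequality without the restriction $\max(V,t)m^2\le cN$ of Minsker and Yao, whose complexity term we also correct.

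We then remove the entropy assumption. The literal analogue of Talagrand's inequality fails for general classes of kernels of growing order. We prove that it holds for every bounded class once the square of a local Rademacher critical radius is added.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Talagrand's inequality \citep{talagrand1996} describes the deviations of the supremum of an empirical process through two numbers, its mean and the largest variance in the class. In the form due to \citet{bousquet2002}, both enter with sharp constants. Subsampling distributions and bagged estimators fall outside this theory. They average a statistic over all subsamples of a given size, and that size usually grows with the sample.

Let $X_1,\ldots,X_N$ be i.i.d.\ with law $P$ on a measurable space $S$, and let $1\le m\le N$. The U-statistic \citep{hoeffding1948} with a symmetric kernel $h:S^m\to\R$ is
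\[
U_{N,m}(h)=\binom Nm^{-1}\sum_{J\subset\{1,\ldots,N\},\ |J|=m}h(X_j,\ j\in J).
\]
As $h$ ranges over a class $\cH$, these variables form a U-process of order $m$. Put $h^{(1)}(x)=\E h(x,X_2,\ldots,X_m)-\E h$. The H\'ajek projection and its remainder are
\[
H_{N,m}(h)=\frac mN\sum_{i=1}^Nh^{(1)}(X_i),\qquad R_{N,m}(h)=U_{N,m}(h)-\E h-H_{N,m}(h).
\]
We ask how well $Z$ is described by the supremum $Z_1$ of an ordinary empirical process and by its variance parameter $\sigma^2$, where
\[
Z=\sup_{h\in\cH}|U_{N,m}(h)-\E h|,\qquad Z_1=\sup_{h\in\cH}|H_{N,m}(h)|,\qquad \sigma^2=\sup_{h\in\cH}\var(h^{(1)}).
\]

For fixed $m$ much is known. The basic maximal inequalities are due to \citet{nolan1987}, \citet{arcones1993} and \citet{sherman1994}, and \citet{arcones1995} proved a Bernstein inequality with the variance of the projection. Refinements for VC-type classes were given by \citet{major2006}, \citet{gine2007} and \citet{chen2020}, and for general classes by \citet{adamczak2006} and \citet{clemencon2008}. The constants in this theory depend on $m$. The blocking argument of \citet{hoeffding1963} has no such defect, but it involves $\var(h)$, which can be much larger than $m\,\var(h^{(1)})$.

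Growing orders were introduced by \citet{frees1989}, and \citet{heilig2001} obtained uniform limit theorems for $m=o(N^{1/3})$. Inequalities with explicit dependence on $m$ for one or finitely many kernels appear in \citet{maurer2019}, \citet{song2019} and \citet{minsker2023}. The strongest result of this kind that we know of is due to \citet{ritzwoller2026}. For $d$ sub-exponential kernels and $m\log(dN)\le cN$, they bound the remainder by $C(m/N)\log^2(dN)$ with probability $1-C/(dN)$.

The work closest to ours is \citet{minsker2026}. For a Euclidean class with exponent $V$, bounded by $1$, their Theorem 2 states that if $\max(V,t)m^2\le cN$ and $0<\eps\le1$, then
\begin{multline}
\label{eq:MY}
Z\le(1+\eps)\E Z_1+\sqrt{2tm\sigma^2}\sqrt{\frac mN}\\
+C\Big(\frac1\eps+\sqrt{\frac{Vm^2\log m}{N}}\Big)\frac{tm}N+\frac{CV}N\log^{3/2}m
\end{multline}
with probability at least $1-2e^{-t}$. This leaves three questions: what happens for $m$ between $\sqrt N$ and $N$, what the exact size of the remainder is, and whether the entropy assumption is needed. We answer all three.

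\subsection{Preview of the main results}

For a Euclidean class bounded by $1$, and for \emph{all} $m\le N$ and $t>0$, we prove that
\begin{equation}
\label{eq:preview}
Z\le(1+\eps)\E Z_1+\sqrt{2tm\sigma^2}\sqrt{\frac mN}+C\Big(\frac t\eps+V\Big)\frac mN
\end{equation}
with probability at least $1-2e^{-t}$ (Theorem \ref{thm:bousquet}). This follows from a moment bound for $\sup_h|R_{N,m}(h)|$ that also adapts to small variances and allows unbounded kernels (Theorem \ref{thm:moment}). A matching lower bound (Theorem \ref{thm:lower}) shows that neither $tm/N$ nor $Vm/N$ can be improved. In particular, the last term of \eqref{eq:MY} is too small as stated; see Remark \ref{rem:correction}.

For an arbitrary bounded class, \eqref{eq:preview} holds with $Vm/N$ replaced by $r_*^2$, where $r_*$ is the critical radius of the class at sample size $\lfloor N/m\rfloor$. A two-sided inequality around $\E Z$ holds as well (Theorem \ref{thm:general}). The term $r_*^2$ cannot be dropped (Proposition \ref{prop:counter}).

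Our approach does not estimate the $m-1$ higher terms of Hoeffding's decomposition one at a time. Let $h_b$ be the kernel obtained by integrating out all but $b$ arguments of $h$, and let $u_b(h)=U_{N,b}(h_b)-\E h$. Then $R_{N,m}=u_m-mu_1$. Repeated halving of $m$ writes this as a telescoping sum of terms
\[
u_b-u_{\lfloor b/2\rfloor}-u_{\lceil b/2\rceil}.
\]
If each group of about $b/2$ observations is viewed as a single observation, such a term is an average of degenerate U-statistics of order \emph{two}. After $l$ halvings there are at most $2^l$ terms, each with sample size of order $2^lN/m$. These two factors cancel. The kernels have standard deviation of order $2^{-l}$ at most, and this makes the series converge. No dependence on $m$ remains except through $N/m$.

Section \ref{sec:main} states the inequalities and Section \ref{sec:appl} gives two applications. The tools are collected in Appendix \ref{app:tools} and the proofs in Appendix \ref{app:proofs}.

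\subsection{Notation}

The letters $c,C$ denote positive absolute constants that may change from line to line. We write $\|W\|_p=(\E|W|^p)^{1/p}$. For a kernel $h$, the quantities $\E h$, $\var(h)$ and $\|h\|_p$ refer to $h(X_1,\ldots,X_m)$. Classes are countable and consist of measurable symmetric kernels. Independent random signs are denoted by $\eps_i,\eps_i'$. The covering number $\cN(T,d,u)$ is the least number of closed balls of radius $u$, centered in $T$, that cover $T$. Throughout,
\[
k=\lfloor N/m\rfloor,\qquad \bX_i=(X_{(i-1)m+1},\ldots,X_{im}),\quad i=1,\ldots,k,
\]
so that $N/(2m)\le k\le N/m$.

\section{Moment and deviation inequalities for U-processes}
\label{sec:main}

\subsection{Euclidean classes}

Let $A\ge e$ and $V\ge1$, and let $F$ be a finite symmetric measurable function with $|h|\le F$ for all $h\in\cH$. We call $\cH$ \emph{$(A,V)$-Euclidean with envelope $F$} if
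\begin{equation}
\label{eq:euclid}
\cN\big(\cH,L_2(Q),u\|F\|_{L_2(Q)}\big)\le(A/u)^V,\qquad 0<u\le1,
\end{equation}
for every probability measure $Q$ with $\|F\|_{L_2(Q)}<\infty$. A VC-subgraph class of dimension $v\ge1$ satisfies \eqref{eq:euclid} with $V=2v$ and an absolute $A$ \citep[Theorem 2.6.7]{vdvw1996}.

\begin{theorem}
\label{thm:moment}
Let $\cH$ be $(A,V)$-Euclidean with envelope $F$, where $\|F\|_p<\infty$ for some $p\ge2$. Let $0<\Sigma\le\|F\|_2$ satisfy $\sup_{h\in\cH}\var(h)\le\Sigma^2$, and set
\[
\tau=\frac mN\Big(p+V\log\frac{A\|F\|_2}{\Sigma}\Big),\qquad M=\max_{i\le k}F(\bX_i).
\]
Then, for all $1\le m\le N$,
\begin{equation}
\label{eq:moment}
\Big\|\sup_{h\in\cH}|R_{N,m}(h)|\Big\|_p\le C\tau\Big(\Sigma+\min(1,\sqrt\tau)\,\|M\|_p\Big).
\end{equation}
In particular, if $F\equiv1$, then for every $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}
\label{eq:tail}
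\sup_{h\in\cH}|R_{N,m}(h)|\le C\,(t+V\log A)\,\frac mN .
\end{equation}
\end{theorem}

The right side of \eqref{eq:moment} has the form of the local maximal inequalities for a degenerate process of order two with $N/m$ observations; compare \citet[Section 5]{chen2020}. Combined with concentration of $Z_1$, it gives the following result.

\begin{theorem}
\label{thm:bousquet}
Let $\cH$ be $(A,V)$-Euclidean with envelope $F\equiv1$. For all $1\le m\le N$, $t>0$ and $0<\eps\le1$, each of the two inequalities
\[
\pm(Z-\E Z_1)\le\eps\,\E Z_1+\sqrt{2tm\sigma^2}\sqrt{\frac mN}+C\Big(\frac t\eps+V\log A\Big)\frac mN
\]
holds with probability at least $1-2e^{-t}$.
\end{theorem}

The next theorem shows that the remainder is sharp for every order $m\ge2$.

\begin{theorem}
\label{thm:lower}
There are absolute constants $c_0,c_1>0$ with the following property. For every $m\ge2$, $V\ge4$ and $0<\Sigma\le1$ there are a law $P$ and a finite $(4,V)$-Euclidean class $\cH$ with envelope $F\equiv1$ such that $\E h=0$, $h^{(1)}=0$ and $\var(h)\le\Sigma^2$ for all $h\in\cH$, and
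\[
\|Z\|_p=\Big\|\sup_{h\in\cH}|R_{N,m}(h)|\Big\|_p\ge c_1\Sigma\tau
\]
whenever $p\ge1$ and $\tau=\frac mN\big(p+V\log\frac4\Sigma\big)\le c_0\Sigma$.
\end{theorem}

For $F\equiv1$ and $\tau\le c_0\Sigma^2$, the bound \eqref{eq:moment} reads $C\Sigma\tau$. In that range it is therefore optimal in $N,m,V,p$ and $\Sigma$ simultaneously. A tail bound valid for all $t$ integrates to a moment bound, so the case $\Sigma=1$ shows that \eqref{eq:tail} and the terms $tm/N$ and $Vm/N$ in Theorem \ref{thm:bousquet} are optimal too.

\begin{remark}
\label{rem:range}
For fixed $\eps$, the Gaussian term in Theorem \ref{thm:bousquet} dominates the term linear in $t$ when $t\ll N\sigma^2$. If $m\sigma^2$ is of constant order, this is the range $t\ll N/m$, compared with $t\le cN/m^2$ in \eqref{eq:MY}. The threshold $N\sigma^2$ is sharp. Take the class of Theorem \ref{thm:lower} with $\Sigma=1$, fix any kernel $h_0$ bounded by $1$, and pass to $\{(h_0\pm h)/2:h\in\cH\}$. This class is $(8,V)$-Euclidean, it has $\sigma^2=\var(h_0^{(1)})/4$, and its supremum is at least half of the original one. So $\|Z\|_p\ge cpm/N$ for $V\le p\le cN/m$, which is far above the Gaussian term when $p\gg N\sigma^2$.
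\end{remark}

\begin{remark}
\label{rem:correction}
The last term of \eqref{eq:MY} is smaller than our $Vm/N$, but \eqref{eq:MY} cannot hold as stated. Fix $m$ and $V$ and take the class of Theorem \ref{thm:lower} with $\Sigma=1$, for which $Z_1=\sigma=0$ and $Z\le1$. Integrating \eqref{eq:MY} over $t\le cN/m^2$ would give
\[
\limsup_{N\to\infty}N\,\E Z\le C(m+V\log^{3/2}m).
\]
Theorem \ref{thm:lower} gives $N\,\E Z\ge c_1Vm$ for large $N$, a contradiction when $V=m$ is large. The kernels can be made non-degenerate by using a sufficiently small $h_0$ in Remark \ref{rem:range}. The discrepancy appears to come from the proof of Theorem 1 in \citet{minsker2026}, where the factor $\binom mj^{1/2}$ that multiplies the $j$-th Rademacher chaos is absent from the metric used for chaining.
\end{remark}

\subsection{Arbitrary classes}

Now let $\cH$ be any class of kernels bounded by $1$. We measure its size by the local Rademacher complexity of the $k$ independent blocks,
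\[
\omega(u)=\E\sup\Big\{\Big|\frac1k\sum_{i=1}^k\eps_i(h-h')(\bX_i)\Big|:\ h,h'\in\cH,\ \|h-h'\|_2\le u\Big\},
\]
and by the associated critical radius
\[
r_*=\inf\{r>0:\ \omega(u)\le ru\ \text{ for all }u\ge r\}.
\]
Fixed points of this type govern the fast rates of empirical risk minimization \citep{bartlett2005,koltchinskii2006}.

\begin{theorem}
\label{thm:general}
Let $\|h\|_\infty\le1$ for all $h\in\cH$, and let $1\le m\le N$.

\emph{(a)} For every $p\ge2$ there is a finite non-random subclass $\cF\subset\cH$ such that
\[
\Big\|Z-\max_{h\in\cF}|H_{N,m}(h)|\Big\|_p\le C\Big(r_*^2+\frac{pm}N\Big).
\]
Here $\cF$ may be empty, in which case the maximum is $0$.

\emph{(b)} Let $t\ge1$ and $0<\eps\le1$, and put
\[
\Delta=\sqrt{2tm\sigma^2}\sqrt{\frac mN}+C\Big(r_*^2+\frac{tm}{\eps N}\Big).
\]
Each of the inequalities
\[
Z\le(1+\eps)\E Z_1+\Delta,\qquad Z\le(1+\eps)\E Z+\Delta,\qquad Z\ge(1-\eps)\E Z-\Delta
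\]
holds with probability at least $1-2e^{-t}$.
\end{theorem}

\begin{remark}
One always has $r_*^2\le\omega(2)\le2\,\E\sup_h|k^{-1}\sum_i\eps_ih(\bX_i)|$. Usually $r_*^2$ is much smaller. If the uniform $L_2$ entropy of $\cH$ at scale $u$ is at most $Du^{-\alpha}$ with $0<\alpha<2$, the local maximal inequality of \citet{vdvw2011} gives $r_*^2\le C_{D,\alpha}(m/N)^{2/(2+\alpha)}$. This is $o(\sqrt{m/N})$ whenever $m=o(N)$. For Euclidean classes the usual estimate of $r_*^2$ carries an extra logarithm, which Theorem \ref{thm:bousquet} avoids.
\end{remark}

A literal analogue of Talagrand's inequality would bound $|Z-\E Z|$ by $C(\sqrt{tv}+tm/N)$, with $v=(m/N)(m\sigma^2+\E Z)$. It is false.

\begin{proposition}
\label{prop:counter}
Let $4\sqrt N\le m\le N$, $0<\lambda\le1$ and $\gamma>0$. There are a law $P$ and a finite class of kernels with values in $[0,\lambda]$ such that $\sigma\le\gamma$, $r_*^2\le\lambda$, and
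\[
\Prob\big(|Z-\E Z|\ge\lambda/4\big)\ge1/11 .
\]
\end{proposition}

Take $t=4$, $\lambda\gg m/N$ and $\gamma$ small. Since $\E Z\le\lambda$, the literal analogue would give fluctuations of order $\sqrt{\lambda m/N}\ll\lambda$. The same example with $\eps=1/8$ shows that $r_*^2$ cannot be replaced by $o(r_*^2)$ in the two-sided bound of Theorem \ref{thm:general}(b).

\section{Statistical applications: subsampling and bagging}
\label{sec:appl}

Let $T_m$ be a symmetric real statistic of $m$ observations. Put $J(z)=\Prob(T_m\le z)$ and $J(z\mid x)=\Prob(T_m\le z\mid X_1=x)$. The subsampling estimator of $J$ \citep{politis1994} is $\hat J(z)=U_{N,m}(I\{T_m\le z\})$. These kernels form a class of VC dimension at most one, and by right continuity it suffices to consider rational $z$. So \eqref{eq:tail} gives an expansion that needs no assumption on $T_m$ or $P$.

\begin{corollary}
For all $m\le N$ and $t\ge1$, with probability at least $1-e^{-t}$,
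\[
\sup_{z\in\R}\Big|\hat J(z)-J(z)-\frac mN\sum_{i=1}^N\big(J(z\mid X_i)-J(z)\big)\Big|\le\frac{Ctm}N .
\]
\end{corollary}

Next let $X=(W,Y)\in\R^d\times[-1,1]$. For $z\in\R^d$, let $h_z(x_1,\ldots,x_m)$ be the response of the argument whose covariate is nearest to $z$, with ties averaged. Then $U_{N,m}(h_z)$ is the bagged nearest neighbor estimator. For Lipschitz regression functions and $d\ge3$, the rate-optimal order is $m\asymp N^{d/(d+2)}$ \citep{biau2010}, which lies beyond $\sqrt N$.

\begin{corollary}
For every countable $D\subset\R^d$, all $2\le m\le N$ and $t>0$, with probability at least $1-e^{-t}$,
\[
\sup_{z\in D}|R_{N,m}(h_z)|\le C\,(d\log m+t)\,\frac mN .
\]
\end{corollary}

\begin{proof}
The values of $h_z$ at $n\ge d$ given points of $S^m$ are determined by the signs of $n\binom m2$ affine functions of $z$, namely the differences of squared distances. There are at most $(enm^2/d)^d$ sign patterns. If $n$ points are shattered by the subgraphs, then $2^n\le(enm^2/d)^d$, so $n\le Cd\log m$. Now apply \eqref{eq:tail}.
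\end{proof}

\section{Conclusion and discussion}

For Euclidean classes, the error in linearizing a U-process of order $m$ with $N$ observations is in the worst case of the same order as for a process of order two with $N/m$ observations. For general classes, Talagrand's inequality survives at the price of the term $r_*^2$.

Two points remain open. Our lower bound concerns bounded kernels, and we do not claim that the term involving $M$ in \eqref{eq:moment} is sharp. Also, $Vm/N$ is unavoidable when $Z$ is centered at $\E Z_1$, but for Euclidean classes with $V\gg t$ the fluctuations of $Z$ around its own mean may obey a smaller bound.

\appendix

\section{Technical background}
\label{app:tools}

\subsection{Moment and concentration bounds}

\begin{lemma}[\citealp{bousquet2002}; \citealp{klein2005}]
\label{lem:talagrand}
Let $\zeta_1,\ldots,\zeta_n$ be i.i.d., and let $\cG$ be a countable class of centered functions with $|g|\le B$ and $n\,\E g^2\le v$. Put $W=\sup_{g}|\sum_ig(\zeta_i)|$. For $t>0$, each of the inequalities
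\[
\pm(W-\E W)\le\sqrt{2t(v+2B\,\E W)}+Bt
\]
holds with probability at least $1-e^{-t}$.
\end{lemma}

For $0<\eps\le1$ the right side is at most
\begin{equation}
\label{eq:tal-eps}
\eps\,\E W+\sqrt{2tv}+2Bt/\eps .
\end{equation}
Integration of the upper tail gives, for $p\ge1$,
\begin{equation}
\label{eq:tal-mom}
\|W\|_p\le C(\E W+\sqrt{pv}+pB).
\end{equation}

\begin{lemma}[Sudakov minoration for random signs; {\citealp[Chapter 5]{talagrand2014}}]
\label{lem:sudakov}
If $y_1,\ldots,y_L\in\R^n$ satisfy $\|y_a\|_\infty\le B$ and $\|y_a-y_b\|_2\ge D$ for $a\ne b$, then
\[
\E\max_a\sum_i\eps_iy_{a,i}\ge c\min\big(D\sqrt{\log L},\,D^2/B\big).
\]
\end{lemma}

We also use the following standard facts.
\begin{itemize}
\item Symmetrization of a sum of independent centered processes costs a factor $2$ in $L_p$, $p\ge1$.
\item A homogeneous polynomial $\Theta$ of degree $j$, multilinear in independent signs, satisfies $\|\Theta\|_q\le q^{j/2}\|\Theta\|_2$ for $q\ge2$ \citep[Theorem 3.2.2]{delapena1999}.
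\item $\|\eps_1+\cdots+\eps_r\|_p\ge c\sqrt{rp}$ for $1\le p\le r$ \citep{hitczenko1993}.
\item A sum of independent $[0,1]$-valued variables with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$ (Chernoff's bound).
\end{itemize}

\begin{lemma}
\label{lem:chain}
Let $(\Theta_f)_{f\in T}$ be a process on a countable set, and let $w\ge2$.

\emph{(a)} Let $T_0=\{f_0\},T_1,\ldots,T_J\subset T$ satisfy $|T_j|\le e^{jw}$, and let $\pi_j:T_j\to T_{j-1}$ be any maps. Then
\[
\Big\|\max_{f\in T_J}|\Theta_f|\Big\|_w\le\|\Theta_{f_0}\|_w+e\sum_{j=1}^J\max_{f\in T_j}\|\Theta_f-\Theta_{\pi_jf}\|_{jw}.
\]

\emph{(b)} Let $d$ be a pseudometric on $T$ of diameter at most $2\rho$, with $\log\cN(T,d,2^{-j}\rho)\le(j+1)w$ for $j\ge1$. Suppose that for some $a>0$, $\beta\in\{\frac12,1\}$ and all $q\ge2$,
\[
\|\Theta_f\|_q\le aq^\beta\rho,\qquad\|\Theta_f-\Theta_{f'}\|_q\le aq^\beta d(f,f').
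\]
Then $\|\sup_f|\Theta_f|\|_w\le Caw^\beta\rho$.
\end{lemma}

\begin{proof}
For (a), telescope along the maps $\pi_j$. The $L_q$ norm of the maximum of at most $e^q$ nonnegative variables is at most $e$ times their largest $L_q$ norm; use this with $q=jw$.

For (b), apply (a) with $2w$ in place of $w$. Take $T_j$ to be a minimal $2^{-j}\rho$-net for $1\le j<J$, and take $T_J$ to be any given finite subset of $T$, with $J$ large. Nearest point maps satisfy $d(f,\pi_jf)\le2^{2-j}\rho$, and $\sum_jj^\beta2^{-j}$ converges. Monotone convergence finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:cond}
If $\mathcal A_1,\ldots,\mathcal A_n$ are independent $\sigma$-algebras, $W\ge0$ and $p\ge2$, then $\|\max_i\E[W\mid\mathcal A_i]\|_p\le2\|W\|_p$.
\end{lemma}

\begin{proof}
By Jensen's inequality $\E[W\mid\mathcal A_i]^{p/2}\le\E[W^{p/2}\mid\mathcal A_i]$, so we may take $p=2$. The variables $D_i=\E[W\mid\mathcal A_i]-\E W$ are projections of $W$ on mutually orthogonal subspaces. Hence $\E\max_iD_i^2\le\sum_i\E D_i^2\le\E W^2$.
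\end{proof}

\subsection{Degenerate processes of order two}

The next lemma follows the symmetrization and chaining scheme of \citet{nolan1987}; see also \citet{gine2007} and \citet{chen2020}. We prove the exact form that we need.

Let $(\xi_i)_{i\le n}$ and $(\eta_i)_{i\le n}$ be two independent i.i.d.\ sequences, and put $\zeta_i=(\xi_i,\eta_i)$. In this subsection, norms of functions refer to the law of $\zeta_1$.

\begin{lemma}
\label{lem:two}
Let $\cG$ be a countable class with $\E[g(\zeta_1)\mid\xi_1]=\E[g(\zeta_1)\mid\eta_1]=0$ for $g\in\cG$. Assume that \eqref{eq:euclid} holds for $\cG$, with envelope $G$, for all finitely supported $Q$. Let $p\ge2$, $0<\delta\le1$ and $s\ge\max(\sup_g\|g\|_2,\delta\|G\|_2)$. Put
\[
w=p+V\log(A/\delta),\qquad G_*=\max_{i\le n}G(\zeta_i).
\]
Then
\[
\Big\|\sup_{g\in\cG}\Big|\frac1{n^2}\sum_{i,j=1}^ng(\xi_i,\eta_j)\Big|\Big\|_p\le\frac{Cw}n\Big(s+\sqrt{\frac wn}\,\|G_*\|_p\Big).
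\]
\end{lemma}

\begin{proof}
We may assume that $\|G_*\|_p<\infty$. Let $\cG'=\cG\cup\{\delta G\}$ and $\rho(Q)=\sup_{f\in\cG'}\|f\|_{L_2(Q)}$. Since $\rho(Q)\ge\delta\|G\|_{L_2(Q)}$, both $\cG$ and $\cG'$ can be covered by
\[
(2^jA/\delta)^V+1\le e^{(j+1)w}
\]
balls of radius $2^{-j}\rho(Q)$ in $L_2(Q)$. Let $Q_1$ be the empirical measure of the $n$ pairs $\zeta_i$, and $Q_2$ that of the $n^2$ pairs $(\xi_i,\eta_j)$.

Symmetrize first in the $\xi_i$ and then in the $\eta_j$. This replaces the process by $\Theta_g=n^{-2}\sum_{i,j}\eps_i\eps_j'g(\xi_i,\eta_j)$ at the cost of a factor $4$. Given the data, $\|\Theta_g\|_q\le(q/n)\|g\|_{L_2(Q_2)}$, and the same holds for differences. By Lemma \ref{lem:chain}(b) and $p\le w$, the quantity to be bounded is at most $C(w/n)\|\rho(Q_2)\|_p$.

The measure $Q_2$ is the average of the $n$ empirical measures of the cyclic diagonals $(\xi_i,\eta_{i+r})_{i\le n}$, and each of these is distributed as $Q_1$. As $\rho^2$ is convex, Minkowski's inequality in $L_{p/2}$ gives $\|\rho(Q_2)\|_p\le x$, where $x=\|\rho(Q_1)\|_p\le\|G_*\|_p$.

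Every $f\in\cG'$ has $\E f^2\le s^2$, so by symmetrization
\[
x^2\le s^2+2\Big\|\sup_{f\in\cG'}\Big|\frac1n\sum_i\eps_if^2(\zeta_i)\Big|\Big\|_{p/2}.
\]
For $f,f'\in\cG'$ we have $\|f^2\|_{L_2(Q_1)}\le G_*\rho(Q_1)$ and $\|f^2-f'^2\|_{L_2(Q_1)}\le2G_*\|f-f'\|_{L_2(Q_1)}$. Lemma \ref{lem:chain}(b) with $\beta=\frac12$ bounds the conditional $L_{p/2}$ norm of the supremum by $C\sqrt{w/n}\,G_*\rho(Q_1)$. By the Cauchy--Schwarz inequality, $x^2\le s^2+C\sqrt{w/n}\,\|G_*\|_p\,x$. Hence $x\le s+C\sqrt{w/n}\,\|G_*\|_p$.
\end{proof}

\section{Proofs of the main results}
\label{app:proofs}

We twice use the averaging principle of \citet{hoeffding1963}: if one process is the average of another over all permutations of the sample, then by Minkowski's inequality its supremum has no larger $L_p$ norm.

\subsection{Proof of Theorem \ref{thm:moment}}

Adding a constant $\gamma>0$ to $F$ preserves \eqref{eq:euclid}, and we can let $\gamma\to0$ in the final bound. So we assume that $F$ is bounded away from zero. For a function $f$ on $S^m$ and $1\le b\le m$, write
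\[
f_b(x_1,\ldots,x_b)=\E f(x_1,\ldots,x_b,X_{b+1},\ldots,X_m).
\]
Let $u_b(h)=U_{N,b}(h_b)-\E h$, so that $R_{N,m}=u_m-mu_1$.

\medskip\noindent\emph{Step 1: halving.}
Build a binary tree whose root has label $m$. A node with label $b\ge2$ has two children, with labels $b'=\lfloor b/2\rfloor$ and $b''=\lceil b/2\rceil$. The tree has $m$ leaves, all labeled $1$. Therefore
\begin{equation}
\label{eq:telescope}
R_{N,m}(h)=\sum_{\text{internal nodes}}D_b(h),\qquad D_b=u_b-u_{b'}-u_{b''},
\end{equation}
where $b$ is the label of the node.

At depth $l$ there are at most $2^l$ nodes, and their labels are $\lfloor m2^{-l}\rfloor$ or $\lceil m2^{-l}\rceil$. Fix an internal node at depth $l$. Its label satisfies $b/2\le b-1<m2^{-l}$. With $q=\lfloor m/b\rfloor$ and $n=kq$, it follows that
\begin{equation}
\label{eq:qn}
q\ge\frac m{2b}\ge\frac{2^l}4,\qquad n\ge\frac{2^lN}{8m}.
\end{equation}

\noindent\emph{Step 2: reduction to order two.}
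In each block $\bX_1,\ldots,\bX_k$ choose $q$ disjoint groups of $b$ observations. Call these groups $\zeta_1,\ldots,\zeta_n$, with the first $q$ lying in $\bX_1$. Split $\zeta_i=(\xi_i,\eta_i)$ into parts of sizes $b'$ and $b''$. For $x\in S^{b'}$ and $y\in S^{b''}$ put
\[
g_h(x,y)=h_b(x,y)-h_{b'}(x)-h_{b''}(y)+\E h .
\]
By the symmetry of $h$, this function has mean zero in each of $x$ and $y$.

Every pair $(\xi_i,\eta_j)$ consists of $b$ distinct observations. So the average of $g_h(\xi_i,\eta_j)$ over all permutations of the sample is $D_b(h)$, and
\begin{equation}
\label{eq:decouple}
\Big\|\sup_h|D_b(h)|\Big\|_p\le\Big\|\sup_h\Big|\frac1{n^2}\sum_{i,j=1}^ng_h(\xi_i,\eta_j)\Big|\Big\|_p .
\end{equation}
Averaging onto a decoupled statistic in this way is also used by \citet{ritzwoller2026}, for the individual Hoeffding components.

\medskip\noindent\emph{Step 3: the variance.}
The $q^2$ variables $g_h(\xi_i,\eta_j)$, $i,j\le q$, are centered and pairwise orthogonal. Since $\E[h(\bX_1)\mid\xi_i,\eta_j]=h_b(\xi_i,\eta_j)$, each has inner product $\|g_h\|_2^2$ with $h(\bX_1)$. Bessel's inequality gives $q^2\|g_h\|_2^2\le\var(h)$. By \eqref{eq:qn},
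\begin{equation}
\label{eq:var}
\|g_h\|_2\le4\cdot2^{-l}\,\Sigma .
\end{equation}

\noindent\emph{Step 4: the envelope and the entropy.}
Define the positive operator
\[
\mathsf Kf(x,y)=f_b(x,y)+f_{b'}(x)+f_{b''}(y)+\E f,
\]
and let $G=\mathsf KF$. Then $|g_h|\le G$ and $|g_h-g_{h'}|\le\mathsf K|h-h'|$. We discard the null set on which $G$ is infinite. That conditional expectations preserve the Euclidean property is known \citep{ghosal2000,chen2020}; here is a short argument that keeps the constants.

For a finitely supported $Q$, define a finite measure $\nu$ on $S^m$ by
\[
\int f\,d\nu=\int G\cdot\mathsf K(f/F)\,dQ .
\]
By the Cauchy--Schwarz inequality, $(\mathsf K|f|)^2\le G\cdot\mathsf K(f^2/F)$. Hence
\[
\|g_h-g_{h'}\|_{L_2(Q)}\le\|h-h'\|_{L_2(\nu)},\qquad\|G\|_{L_2(Q)}=\|F\|_{L_2(\nu)}.
\]
Condition \eqref{eq:euclid} is unchanged when the measure is rescaled. So $\{g_h\}$ satisfies it with envelope $G$ and the same $A,V$.

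If $\zeta_i$ lies in the block $\bX_j$, then $G(\zeta_i)$ is the sum of $\E F$ and the conditional expectations of $F(\bX_j)$ given $\zeta_i$, given $\xi_i$ and given $\eta_i$. Since $F(\bX_j)\le M$, Lemma \ref{lem:cond} gives the last of the bounds
\begin{equation}
\label{eq:env}
\|G\|_2\le4\|F\|_2,\qquad\|G\|_p\le4\|M\|_p,\qquad\Big\|\max_{i\le n}G(\zeta_i)\Big\|_p\le7\|M\|_p,
\end{equation}
and Jensen's inequality gives the other two.

\medskip\noindent\emph{Step 5: summation.}
Let $l_0$ be the least nonnegative integer with $2^{l_0}\ge\tau$. Then $2^{-l_0}\tau\le\min(1,\tau)$. For a node at depth $l=l_0+i$, $i\ge0$, apply Lemma \ref{lem:two} with
\[
s=4\cdot2^{-i}\Sigma,\qquad\delta=2^{-i}\Sigma/\|F\|_2 .
\]
These choices are allowed by \eqref{eq:var} and \eqref{eq:env}. They give $w\le(1+i)\tau N/m$, and so $w/n\le8(1+i)2^{-l}\tau$ by \eqref{eq:qn}. By \eqref{eq:decouple}, the nodes at depth $l$ together contribute at most
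\[
C(1+i)\,\tau\Big(2^{-i}\Sigma+\sqrt{(1+i)2^{-i}}\,\min(1,\sqrt\tau)\,\|M\|_p\Big)
\]
to the $L_p$ norm of the supremum in \eqref{eq:telescope}. The sum over $i\ge0$ is bounded by the right side of \eqref{eq:moment}.

Nodes at depths $l<l_0$ exist only if $\tau>1$, and then there are fewer than $2^{l_0}<2\tau$ of them. By \eqref{eq:decouple} and \eqref{eq:env}, each contributes at most $\|G\|_p\le4\|M\|_p$. This proves \eqref{eq:moment}.

For \eqref{eq:tail}, take $\Sigma=1$ and $p=\max(2,t)$, and use Markov's inequality. \qed

\subsection{Proof of Theorem \ref{thm:bousquet}}

Apply Lemma \ref{lem:talagrand} and \eqref{eq:tal-eps} to the functions $(m/N)h^{(1)}$, with $B=2m/N$ and $v=m^2\sigma^2/N$. Each of the inequalities
\begin{equation}
\label{eq:Z1}
\pm(Z_1-\E Z_1)\le\eps\,\E Z_1+\sqrt{2tm\sigma^2}\sqrt{\frac mN}+\frac{4tm}{\eps N}
\end{equation}
holds with probability at least $1-e^{-t}$. Since $|Z-Z_1|\le\sup_h|R_{N,m}(h)|$, the claim follows from \eqref{eq:tail}. \qed

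\subsection{Proof of Theorem \ref{thm:lower}}

\emph{The class.} Let $d=\lfloor V/4\rfloor$ and $L=\lceil2/\Sigma\rceil$. An observation $x=(\iota,a,b,s)$ has three independent components:
\begin{itemize}
\item a type $\iota\in\{0,1,2\}$, equal to each of $1$ and $2$ with probability $1/(8m)$;
\item a cell $(a,b)$, uniform on $\{1,\ldots,d\}\times\{1,\ldots,L\}$;
\item a uniform sign $s$.
\end{itemize}
For $\theta\in\{1,\ldots,L\}^d$ put $f_\theta(x)=s\,I\{b=\theta_a\}$. If $(x_1,\ldots,x_m)$ has exactly one argument $x_i$ of type $1$ and exactly one argument $x_j$ of type $2$, set
\[
h_{\theta,\theta'}(x_1,\ldots,x_m)=f_\theta(x_i)f_{\theta'}(x_j).
\]
Otherwise set $h_{\theta,\theta'}=0$. Given any one argument, at least one of the two signs remains free. So $\E h=0$ and $h^{(1)}=0$. Also $\E h^2\le L^{-2}\le\Sigma^2$.

To check \eqref{eq:euclid}, fix $Q$. On the event that $x_i$ and $x_j$ are defined, let $Q',Q''$ be the sub-probability laws of their cells. Call a cell heavy for $Q'$ if its mass exceeds $u^2/(4d)$, and likewise for $Q''$. Each measure has at most $4d/u^2$ heavy cells. So the graph $\{(a,\theta_a):a\le d\}$ can meet the heavy cells in at most $(4e/u^2)^d$ ways. Suppose that two pairs $(\theta,\theta')$ agree on the heavy cells of $Q'$ and of $Q''$, respectively. Their graphs differ in at most $4d$ light cells in total, so the kernels are within $u$ in $L_2(Q)$. The covering number is thus at most $(4e/u^2)^{2d}\le(4/u)^V$.

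\medskip\noindent\emph{The U-statistic.} Put $\nu=N/m$. This ratio is large if $c_0$ is small. Let $n_1,n_2$ be the numbers of observations of types $1$ and $2$. By Chebyshev's inequality, both lie in $[\nu/16,\nu/4]$ with probability at least $1/2$. From now on we condition on types for which this holds. Counting the subsamples on which the kernel can be nonzero gives
\[
Z=\frac{\binom{N-n_1-n_2}{m-2}}{\binom Nm}\,T_1T_2,\qquad T_\iota=\max_\theta\Big|\sum_{X_i\text{ of type }\iota}f_\theta(X_i)\Big| ,
\]
and $T_1,T_2$ are independent.

The ratio $\binom{N-n_1-n_2}{m-2}/\binom{N-2}{m-2}$ is the probability that a random set of $m-2$ points out of $N-2$ avoids $n_1+n_2-2$ given ones. It is at least $1-(n_1+n_2)m/N\ge1/2$. Also $\binom{N-2}{m-2}/\binom Nm\ge1/(2\nu^2)$. Therefore $Z\ge T_1T_2/(4\nu^2)$.

\medskip\noindent\emph{The factors.} Fix $\iota$ and write $n=n_\iota$, $T=T_\iota$. We have $L\le3/\Sigma$, $d\ge V/8$ and $\frac12\log(4/\Sigma)\le\log L\le\log(4/\Sigma)$. Hence
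\begin{equation}
\label{eq:room}
\frac{\tau\nu}{16}\le p+d\log L\le\tau\nu\le48c_0\,\frac nL .
\end{equation}
For a fixed $\theta$, Chernoff's bound shows that with probability at least $1/2$ the sum defining $T$ has at least $n/(2L)\ge p$ nonzero terms. These terms are independent signs, so $\|T\|_p\ge c\sqrt{np/L}$.

Next let $S_{a,b}$ be the sum of the signs in cell $(a,b)$, so that $T\ge\sum_a\max_bS_{a,b}$. Each cell contains on average $\mu=n/(dL)$ points, and $\mu\ge16\log L$ by \eqref{eq:room} if $c_0$ is small. For fixed $a$, all $L$ cells contain at least $\mu/2$ points with probability at least $1-Le^{-\mu/8}\ge1/2$. On this event apply Lemma \ref{lem:sudakov} to the indicator vectors of the cells, with $B=1$ and $D=\sqrt\mu$. Off this event the conditional mean of the maximum is nonnegative. Thus $\E\max_bS_{a,b}\ge c\sqrt{\mu\log L}$, and $\E T\ge c\sqrt{nd\log L/L}$.

The two bounds and \eqref{eq:room} give $\|T\|_p^2\ge c(n/L)(p+d\log L)\ge c\Sigma\tau\nu^2$. By independence, the conditional $L_p$ norm of $Z$ is at least $c\Sigma\tau$. Removing the conditioning costs at most a factor $2$. \qed

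\subsection{Proof of Theorem \ref{thm:general}}

Let $r^2=r_*^2+p/k$. Then $kr^2\ge p\ge2$, and $\omega(u)\le ru$ for all $u\ge r$. Let $\kappa\ge1$ be an absolute constant, fixed in Step 1, and put $K=\sqrt{128\kappa}$. If $Kr>2$, then $Z\le2\le Cr^2$ and (a) holds with $\cF$ empty. So assume that $Kr\le2$. Distances between kernels are taken in $L_2(P^m)$.

\medskip\noindent\emph{Step 1: local entropy.}
We claim that for $u\ge Kr$ and $h_0\in\cH$, any set of kernels in $\cH$ that lie within $2u$ of $h_0$ and have pairwise distances greater than $u$ has at most $e^{\kappa kr^2}$ elements. This is a standard use of Sudakov minoration.

Suppose not, and pick $L=\lceil e^{\kappa kr^2}\rceil\le e^{2\kappa kr^2}$ such kernels $h_1,\ldots,h_L$. Apply Chernoff's bound to the variables $(h_a-h_b)^2(\bX_i)/4$. It shows that
\[
\sum_{i\le k}(h_a-h_b)^2(\bX_i)\ge ku^2/2\quad\text{for all }a\ne b,
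\]
except on an event of probability at most $\frac12L^2e^{-ku^2/32}\le\frac12$. Outside that event, apply Lemma \ref{lem:sudakov} to the vectors $((h_a-h_0)(\bX_i))_{i\le k}$, with $B=2$. We obtain
\[
k\,\omega(2u)\ge\frac c2\min\Big(u\sqrt{\tfrac k2\log L},\ \frac{ku^2}4\Big)\ge\frac c2\sqrt{\frac\kappa2}\;kur .
\]
For $\kappa$ large this contradicts $\omega(2u)\le2ur$, and the claim follows.

Let $\delta_j=2^{1-j}$, and let $J\ge0$ be the largest integer with $\delta_J\ge Kr$. For $j\le J$, let $T_j\subset\cH$ be a maximal set with pairwise distances greater than $\delta_j$. Then $T_j$ is a $\delta_j$-net of $\cH$, and $T_0$ is a single kernel $f_0$. Choose $\pi_j:T_j\to T_{j-1}$ with $\|h-\pi_jh\|_2\le\delta_{j-1}$. The claim applies to each fiber of $\pi_j$. Hence $|T_j|\le e^{jw}$ with $w=\kappa kr^2\ge p$. We take $\cF=T_J$.

\medskip\noindent\emph{Step 2: the remainder on the net.}
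A class consisting of one kernel bounded by $2$ is $(e,1)$-Euclidean with envelope $2$. For $h\in T_j$, apply Theorem \ref{thm:moment} to $h-\pi_jh$, with $\Sigma=\delta_{j-1}$ and moment of order $jw$. Then $\tau\le2jw/k=2\kappa jr^2$. Since $r\le\delta_j/K\le2^{-j}$,
\[
\|R_{N,m}(h-\pi_jh)\|_{jw}\le Cjr^2\big(2^{-j}+\sqrt j\,r\big)\le Cj^{3/2}2^{-j}r^2 .
\]
In the same way $\|R_{N,m}(f_0)\|_w\le Cr^2$. Lemma \ref{lem:chain}(a) now gives
\begin{equation}
\label{eq:net}
\Big\|\max_{h\in\cF}|R_{N,m}(h)|\Big\|_p\le Cr^2 .
\end{equation}

\noindent\emph{Step 3: small scales.}
Let $D$ be the supremum of $|U_{N,m}(f)-\E f|$ over all differences $f=h-h'$ of kernels in $\cH$ with $\|f\|_2\le\delta_J$. The statistic $U_{N,m}(f)$ is the average of $k^{-1}\sum_if(\bX_i)$ over permutations of the sample. By the averaging principle, \eqref{eq:tal-mom} and symmetrization,
\begin{equation}
\label{eq:fine}
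\|D\|_p\le C\Big(\omega(\delta_J)+\delta_J\sqrt{\frac pk}+\frac pk\Big)\le Cr^2,
\end{equation}
where we used $r\le\delta_J<2Kr$.

Since $\cF$ is a $\delta_J$-net, the variable $Z_\cF=\max_{h\in\cF}|H_{N,m}(h)|$ satisfies
\[
|Z-Z_\cF|\le D+\max_{h\in\cF}|R_{N,m}(h)| .
\]
Part (a) follows from \eqref{eq:net}, \eqref{eq:fine} and $1/k\le2m/N$.

\medskip\noindent\emph{Step 4: deviations.}
Apply (a) with $p=2t$. Then $|\E Z-\E Z_\cF|\le C(r_*^2+tm/N)$. By Markov's inequality, a bound of the same form holds for $|Z-Z_\cF|$ with probability at least $1-e^{-t}$. Inequality \eqref{eq:Z1} uses no entropy assumption, so it holds with $Z_\cF$ in place of $Z_1$. Together with $\E Z_\cF\le\E Z_1$, these facts give all three statements of (b). \qed

\subsection{Proof of Proposition \ref{prop:counter}}

Let $P$ be uniform on $S=\{-1,1\}\times\{1,\ldots,L\}$, and call the first coordinate the sign. For each set $D\subset S$ of $N$ points whose signs have a nonnegative sum, let
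\[
h_D(x_1,\ldots,x_m)=\lambda\prod_{i=1}^mI\{x_i\in D\}.
\]
Since $\omega\le\lambda$, we have $r_*^2\le\lambda$. Let $L\to\infty$. Then $\sup_D\E h_D\to0$ and $\sigma\to0$, and the observations are distinct with probability tending to one. Suppose that they are distinct, and let $s$ be the sum of their signs.

If $s\ge0$, we can take $D$ to be the sample itself, and so $Z\ge\lambda-o(1)$. If $s\le-\sqrt N/2$, then every admissible $D$ misses at least $\sqrt N/4$ observations. In that case
\[
U_{N,m}(h_D)\le\lambda\Big(1-\frac1{4\sqrt N}\Big)^m\le\frac\lambda e ,
\]
and $Z\le\lambda/e+o(1)$.

We have $\Prob(s\ge0)\ge1/2$. The Paley--Zygmund inequality applied to $s^2$, together with symmetry, gives $\Prob(s\le-\sqrt N/2)\ge3/32>1/11$. For large $L$ the two ranges of $Z$ are more than $\lambda/2$ apart, so one of them is at distance at least $\lambda/4$ from $\E Z$. \qed

\end{document}
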